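\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bq}{\mathbf{q}}

\title[Weak $\delta$-sequences and weight functions]{Weak $\delta$-sequences and the
classification of weight functions in two indeterminates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every weight function on $k[x,y]$ is given by a unique weak
$\delta$-sequence, that is, a $\delta$-sequence on which neither the Abhyankar--Moh
semigroup condition nor a well-ordering condition is imposed. In characteristic zero, a
weak $\delta$-sequence comes from a weight function if and only if it is finite or the
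series $\sum (n_i-1)\delta_i$ diverges. This condition is necessary over every field. It is
sufficient over every field under a growth hypothesis, which holds whenever
$\inf\delta_i>0$. We also give bases for the spaces that define the associated evaluation
codes.
\end{abstract}

\maketitle

\section{Introduction}

A weight function filters an algebra by subspaces $O_\alpha$. Evaluating these subspaces at
finitely many points produces codes whose duals come with the Feng--Rao bound and a fast
decoding algorithm \cite{HLP}. For integer weights, Matsumoto \cite{Mat} identified the
algebras in question with the coordinate rings of curves having one place at infinity. Geil
and Pellikaan \cite{GP} allowed the weights to lie in any well-ordered semigroup. In that
setting the first algebra to understand is $k[x,y]$, on which O'Sullivan \cite{OS} found
weight functions that do not come from monomial orders.

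Galindo and Monserrat \cite{GM1} placed those examples in a large family. Their input is a
$\delta$-sequence $\Delta=\{\delta_i\}$ in $\Z^2$, $\Q$ or $\mathbb{R}$. Write $n_i$ for
the order of $\delta_i$ modulo the group generated by the preceding terms. Two of the
requirements on $\Delta$ are that $n_i\delta_i$, for $n_i$ finite, belong to the
\emph{semigroup} generated by the preceding terms, and that $\Delta$ generate a
well-ordered semigroup. Their main result \cite[Theorem 4.9]{GM1} attaches to $\Delta$ a
weight function coming from a plane valuation at infinity, and gives bases of the spaces
$O_\alpha$. The converse in \cite[Proposition 4.10]{GM1} assumes that the semigroup is
already of this kind. The one in \cite{GM2} concerns valuations approximated by curves with
one place at infinity.

Beyond this family, there are criteria for a divisorial or irrational valuation to have
constant sign on $k[x,y]$ \cite{Mon,GM3,GMM}, but little is known about the semigroups
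that arise (see the introduction of \cite{GMMM}). Moreover, the sign does not decide whether
the semigroup is well ordered, as Mosteig \cite{Mos2} showed with value group $\Z^2$. He and
Sweedler studied well-ordered valuations in connection with Gr\"obner bases, and
constructed families of rank one and of rank two \cite{MS,Mos1,Mos2}.

Here we drop both requirements and call the resulting objects weak $\delta$-sequences. Our
main result, Theorem \ref{main}, shows that every weight function on $k[x,y]$, over any
field, comes from exactly one weak $\delta$-sequence, and that this sequence is finite or
satisfies
\begin{equation}\label{div}
\sum_{i\ge1}(n_i-1)\delta_i=\infty .
\end{equation}
Conversely, every finite weak $\delta$-sequence gives weight functions over every field. In
characteristic zero so does every infinite one satisfying \eqref{div}, and thus the
criterion is exact. In positive characteristic we prove this last statement under a growth
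hypothesis. The hypothesis holds if $\inf\delta_i>0$, hence for all infinite sequences of
\cite{GM1}, and also if $n_i=2$ and $\delta_i\sim 1/i$. We do not know whether it can be
omitted.

Several of the tools are classical. Our key systems are MacLane's key polynomials
\cite{Mac}, in the Laurent form used by Mondal \cite{Mon}. The parameter $t$ of Section
\ref{trunc} is, up to normalization, the skewness of Favre and Jonsson \cite{FJ}.
Proposition \ref{red} is lattice reduction over $k[x]$ \cite{Len}, and the count of
congruence classes that it gives also appears in \cite{Mos2}. The main difficulty is the
sufficiency of \eqref{div}. For it we differentiate a polynomial of small weight with
respect to the coefficients of the key system, in the spirit of the arguments of Xu
\cite{Xu} and of Ein, K\"uchle and Lazarsfeld \cite{EKL} for curves through general points.

Section \ref{weak} defines weak $\delta$-sequences and their key systems. Section
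\ref{trunc} studies a one-parameter family of valuations attached to an infinite key
system. Section \ref{core} contains the main theorem and its proof. Section \ref{codes}
turns to codes: it proves a finite generation result in positive characteristic and gives
examples.

\section{Weak $\delta$-sequences and key systems}\label{weak}

Let $k$ be a field, $T=k[x,y]$ and $B=k[x,x^{-1},y]$. Unless otherwise stated, ``degree''
and ``monic'' refer to the indeterminate $y$. We put $V_d=\{f\in T\mid \deg f<d\}$ and
$\N=\{0,1,2,\dots\}$. A \emph{degree function} is a map $w$, with values in a totally
ordered abelian group, such that $-w$ is a valuation trivial on $k$. We set
$w(0)=-\infty$, and we extend degree functions from $T$ or $B$ to $k(x,y)$.

\begin{de}
A degree function $w$ on $T$ is a \emph{weight function} if
\begin{itemize}
\item[(W1)] whenever $f,h\neq0$ and $w(f)=w(h)$, some $c\in k$ satisfies $w(f-ch)<w(f)$;
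\item[(W2)] the semigroup $S=w(T\setminus\{0\})$ is well ordered.
\end{itemize}
\end{de}

This is the notion used in \cite{GP,GM1}. Condition (W1) passes to $k(x,y)$, and (W2)
forces the elements of $S$ to be nonnegative. For any degree function we write
$O_\alpha=\{f\in T\mid w(f)\le\alpha\}$.

\begin{de}
Let $1\le g\le\infty$ and let $\Delta=\{\delta_i\}_{i=0}^g$ be a sequence of positive
elements in a totally ordered abelian group. Let $G_i$ be the group generated by
$\delta_0,\dots,\delta_i$, and let $n_i=[G_i:G_{i-1}]$. We call $\Delta$ a \emph{weak
$\delta$-sequence} if
\[
2\le n_i<\infty\quad\text{and}\quad\delta_{i+1}<n_i\delta_i\qquad(1\le i<g),
\]
and, when $g$ is finite, $n_g=\infty$.
\end{de}

Put $N_0=1$ and $N_i=n_1\cdots n_i$. For $i<g$ the group $G_i$ is cyclic, generated by
$\delta_0/N_i$. When $g=\infty$ we always normalize $\delta_0=1$, so that
$\Delta\subset\Q$. Each $j\in\N$ has a unique expansion $j=\sum_{i\ge1}a_iN_{i-1}$ with
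$0\le a_i<n_i$, and we set
\[
\omega_j=\sum_{i\ge1}a_i\delta_i .
\]
The $\omega_j$ are pairwise incongruent modulo $G_0$. For $i<g$, those with $j<N_i$
represent all the classes of $G_i/G_0$.

\begin{de}
A \emph{key system} for $\Delta$ is a sequence $\bq=\{q_i\}_{i=1}^g$ in $B$ built
recursively as follows. Write $Q_j=\prod q_i^{a_i}$, where the $a_i$ are the digits of $j$,
and $M_\gamma=x^aQ_j$ for $\gamma=a\delta_0+\omega_j$, $a\in\Z$. We require
\[
q_1=y-r_0,\qquad q_{i+1}=q_i^{n_i}-r_i\quad(1\le i<g).
\]
Here $r_0\in k[x]$, and for $i\ge1$ the element $r_i$ is a $k$-linear combination of the
$M_\gamma$ with $\gamma\in G_i$ and $\gamma\le n_i\delta_i$, in which $M_{n_i\delta_i}$
occurs. The system is \emph{reduced} if, for $0\le i<g$, only monomials $M_\gamma$ with
$\gamma>\delta_{i+1}$ occur in $r_i$.
\end{de}

For example, $r_0=0$ and $r_i=M_{n_i\delta_i}$ define a reduced key system. For a
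$\delta$-sequence it lies in $T$, and it is the family of approximates used in \cite{GM1}.
In general $Q_j$ is monic of degree $j$, so the $M_\gamma$ form a $k$-basis of $B$. Define
\[
w_{\bq}\Big(\sum c_\gamma M_\gamma\Big)=\max\{\gamma\mid c_\gamma\neq0\}.
\]

\begin{prop}\label{val}
The map $w_{\bq}$ is a degree function satisfying {\rm(W1)}. If $f\in B$ has degree $D$ and
its leading coefficient has degree $a$ in $x$, then
\begin{equation}\label{lead}
w_{\bq}(f)\ge a\delta_0+\omega_D .
\end{equation}
\end{prop}

\begin{proof}
The expansion of $f$ contains $x^aQ_D$, which gives \eqref{lead}. The only other point that
is not clear is multiplicativity. Consider a monomial $x^a\prod q_i^{b_i}$ with
$b_i\in\N$, and call $\gamma=a\delta_0+\sum b_i\delta_i$ its formal weight. It suffices to
write it as $cM_\gamma$, with $c\ne0$, plus a combination of the $M_{\gamma'}$ with
$\gamma'<\gamma$. If $b_i<n_i$ for all $i$, there is nothing to do. Otherwise replace a
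factor $q_i^{n_i}$ by $q_{i+1}+r_i$. Exactly one of the resulting monomials has formal
weight $\gamma$, and the others have smaller formal weight. Each of them has either smaller
degree, or the same degree and smaller $\sum b_i$. We conclude by induction.
\end{proof}

For an infinite $\Delta$, a number $C\ge0$ and a set $I\subset\mathbb{R}$, let $\nu_C(I)$
be the number of $j\in I\cap\N$ with $\omega_j\le C$.

\begin{prop}\label{count}
Let $\Delta$ be infinite.
\begin{itemize}
\item[(a)] If $U$ is a subspace of $T$ whose nonzero elements satisfy $w_{\bq}\le C$ and
have degree in $I$, then $\dim U\le(C+1)\nu_C(I)$.
\item[(b)] If \eqref{div} holds, then $\nu_C(I)=o(R)$ as $R\to\infty$, uniformly over the
intervals $I$ of length $R$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Order the monomials $x^ay^j$ first by $j$ and then by $a$. By \eqref{lead}, the leading
monomial of a nonzero element of $U$ has $j\in I$, $\omega_j\le C$ and $0\le a\le C$.

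(b) Let $\rho_i$ be the proportion of the $j<N_i$ with $\omega_j\le C$. The digits $a_l$ of
a random $j<N_i$ are independent, and $a_l\ge(n_l-1)/2$ with probability at least $1/2$.
Markov's inequality applied to $e^{-\lambda\omega_j}$ gives, for every $\lambda>0$,
\begin{equation}\label{chernoff}
\rho_i\le e^{\lambda C}\prod_{l=1}^i\frac{1+e^{-\lambda(n_l-1)\delta_l/2}}{2}.
\end{equation}
By \eqref{div}, $\rho_i\to0$. Since $\omega_j\ge\omega_{j\bmod N_i}$, we have
$\nu_C(I)\le\rho_i(R+1+N_i)$ for every $i$.
\end{proof}

\section{Truncations of an infinite key system}\label{trunc}

In this section $\Delta$ is infinite, $\bq$ is reduced with $q_1=y$, and $w=w_{\bq}$. Put
$\tau_0=\infty$ and $\tau_i=\delta_i/N_{i-1}$ for $i\ge1$. These numbers decrease strictly,
and we assume that $\tau_i\to0$.

The system $\bq$ is given by the coefficients of the $M_\gamma$ in $r_l$, for $l\ge1$,
$\gamma\in G_l$ and $\delta_{l+1}<\gamma\le n_l\delta_l$. To such a coefficient we attach
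the \emph{level} $l$ and the number $\gamma/N_l\in(\tau_{l+1},\tau_l]$. List the
coefficients as $c_1,c_2,\dots$, so that the attached numbers satisfy $t_1>t_2>\cdots$. If
$c_s$ has level $l$, write $N(s)=N_l$, and call $s$ \emph{initial} if $t_s=\tau_l$. The
only constraint on the coefficients is that $c_s\neq0$ for initial $s$.

The number $N(s)^2t_s$ is a positive integer, and it is a multiple of $n_l$ if $s$ is
initial. Hence
\begin{equation}\label{steps}
t_s-t_{s+1}\le N(s)^{-2}\le t_s,\qquad\text{and}\qquad
N(s)^{-2}\le t_s/2\ \text{ for initial } s.
\end{equation}
The first inequality is an equality when $s+1$ is not initial.

For a real number $t\ge0$ and $M_\gamma=x^a\prod q_i^{a_i}$, set
\[
w_t(M_\gamma)=a+\sum_ia_i\max\{\delta_i,N_{i-1}t\}.
\]
For $f\in B$, let $w_t(f)$ be the maximum of these numbers over the $M_\gamma$ occurring in
$f$. Then $w_0=w$, and $t\mapsto w_t(f)$ is convex and nondecreasing. For $t>0$ we denote
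its left derivative by $\mu_t(f)$.

\begin{prop}\label{wt}
Let $l\ge0$, and let $t$ be a real number with $\tau_{l+1}\le t\le\tau_l$.
\begin{itemize}
\item[(a)] The map $w_t$ is a degree function, and
\begin{equation}\label{adic}
w_t\Big(\sum_jf_jq_{l+1}^j\Big)=\max_j\{w(f_j)+jN_lt\}\qquad(f_j\in B,\ \deg f_j<N_l).
\end{equation}
It depends only on the $c_s$ with $t_s>t$.
\item[(b)] If $f\in T$ has degree $D\ge0$, then
\[
w(f)\le w_t(f)\le w(f)+Dt\qquad\text{and}\qquad D-w(f)/t\le\mu_t(f)\le D .
\]
If $t>\tau_{l+1}$, then $\mu_t(f)$ is a multiple of $N_l$. If $t$ is irrational, then
$w_t(f)\in\Q+\mu_t(f)t$.
\end{itemize}
\end{prop}

\begin{proof}
(a) For the first assertion we may assume, by continuity, that $t$ is irrational. Then
$\{\delta_0,\dots,\delta_l,N_lt\}$ is a weak $\delta$-sequence with key system
$q_1,\dots,q_{l+1}$. Its degree function $v$ is given by the right-hand side of
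\eqref{adic}.

We check by induction that $v(q_i)=N_{i-1}t$ for all $i>l$. Suppose this holds up to $i$,
and let $M$ be a monomial of $r_i$. Its digits $a_h$ satisfy
\[
v(M)-w(M)=\sum_{l<h\le i}a_hN_{h-1}(t-\tau_h)<N_i(t-\tau_i).
\]
As $w(M)\le n_i\delta_i=N_i\tau_i$, we get $v(M)<N_it=v(q_i^{n_i})$, and so
$v(q_{i+1})=N_it$. Thus $v$ and $w_t$ agree on the $M_\gamma$. The values that they take
there are pairwise distinct, because $t$ is irrational. Hence $v=w_t$.

For the last assertion choose $l$ so that $t<\tau_l$. Let $\bq'$ be a second system with the
same $c_s$ for $t_s>t$. Then $q'_i=q_i$ for $i\le l$, and $q_{l+1}-q'_{l+1}$ has degree less
than $N_l$ and weight at most $N_lt$. So $w'_t(q_{l+1})\le N_lt$, and \eqref{adic} gives
$w'_t\le w_t$. By symmetry the two functions are equal.

(b) The functions $t\mapsto w_t(M_\gamma)$, for $M_\gamma$ occurring in $f$, have slopes
between $0$ and $D$. This gives the bounds on $w_t(f)$ and $\mu_t(f)\le D$. One of these
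monomials is $x^aQ_D$ with $a\ge0$, so $w_t(f)\ge Dt$. By convexity,
\[
w(f)\ge w_t(f)-\mu_t(f)t\ge(D-\mu_t(f))t .
\]
The remaining statements follow from \eqref{adic}.
\end{proof}

\begin{prop}\label{der}
Suppose that $k$ has characteristic zero. Let $\partial_s$ be a derivation of $k$ with
$\partial_sc_s=1$ and $\partial_sc_{s'}=0$ for $s'\ne s$, extended to $B$ by
$\partial_sx=\partial_sy=0$. Let $1\le l$ and $\tau_{l+1}\le t\le\tau_l$, and suppose that
$c_s$ has level at least $l$. Then, for $0\neq f\in T$,
\[
w_t(\partial_sf)\le w_t(f)+N_l\max\{t_s-t,0\}.
\]
If $t$ is irrational, $t<t_s$ and $\mu_t(f)>0$, then equality holds and
$\mu_t(\partial_sf)=\mu_t(f)-N_l$.
\end{prop}

\begin{proof}
Write $q=q_{l+1}$ and $f=\sum f_jq^j$ as in \eqref{adic}. Then
\[
\partial_sf=\sum_j(\partial_sf_j)q^j+(\partial_sq)\sum_jjf_jq^{j-1}.
\]
Since $\partial_s$ kills $q_1,\dots,q_l$, we have $w(\partial_sf_j)\le w(f_j)$. So the first
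summand has value at most $w_t(f)$. If $c_s$ has level greater than $l$, then
$\partial_sq=0$ and $t_s\le t$. Otherwise $\partial_sq=-M_{N_lt_s}$, and the second summand
has value at most $w_t(f)+N_l(t_s-t)$. This bound is attained if the maximum in
\eqref{adic} is attained at some $j\ge1$, which is the case when $\mu_t(f)>0$. For
irrational $t$, the formula for $\mu_t(\partial_sf)$ follows by comparing coefficients of
$t$.
\end{proof}

\section{Weight functions given by weak $\delta$-sequences}\label{core}

\subsection{The classification}

We first describe the bases that a weight function provides. Congruences between weights
are taken modulo $\Z\,w(x)$.

\begin{prop}\label{red}
Let $w$ be a weight function on $T$, let $\delta_0=w(x)$ and let $d\ge1$. Then
$\delta_0>0$, and $V_d$ has a $k[x]$-basis $P_0,\dots,P_{d-1}$ with pairwise incongruent
weights. Suppose that $Q_j\in k(x)[y]$, $0\le j<d$, is monic of degree $j$, and that the
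$w(Q_j)$ are pairwise incongruent. Then, after renumbering the $P_j$,
\begin{equation}\label{det}
w(P_j)=w(Q_j)+e_j\delta_0,\qquad e_j\in\Z,\qquad\sum_{j<d}e_j=0 .
\end{equation}
\end{prop}

\begin{proof}
If $w(x)=0$, then (W1) would give an element $x-c$ of negative weight. So $\delta_0>0$, and
$w(k(x)^*)=\Z\delta_0$. Start with the basis $P_j=y^j$. Whenever
$w(P_i)=w(P_j)+a\delta_0$ with $i\ne j$ and $a\in\N$, use (W1) to replace $P_i$ by an
element $P_i-cx^aP_j$ of smaller weight. By (W2) this process stops.

Now write $P_j=\sum_i\varphi_{ji}Q_i$ with $\varphi_{ji}\in k(x)$. The weight $w(P_j)$ is
the maximum of the $w(\varphi_{ji})+w(Q_i)$, and it is attained for exactly one $i$.
Different $j$ give different $i$, so we may assume that $i=j$. In the expansion of
$\det(\varphi_{ji})$ the diagonal term then has weight $\sum e_j\delta_0$, and every other
term has smaller weight. This determinant lies in $k^*$, so $\sum e_j=0$.
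\end{proof}

For an infinite $\Delta$ put $\underline{\delta}(D)=\min\{\delta_{l+1}\mid N_l\le D\}$. The
growth hypothesis mentioned in the introduction is
\begin{equation}\label{growth}
\nu_C([0,D])+\log D=o\big(D\,\underline{\delta}(D)^2\big)\quad\text{as }D\to\infty,
\quad\text{for every }C>0 .
\end{equation}
If $\inf\delta_i>0$, then \eqref{div} holds, and so does \eqref{growth} by Proposition
\ref{count}(b).

\begin{theo}\label{main}
Let $k$ be any field.
\begin{itemize}
\item[(a)] Every weight function on $k[x,y]$ equals $w_{\bq}$ for a unique weak
$\delta$-sequence $\Delta$ and a unique reduced key system $\bq$ for $\Delta$. If $\Delta$
is infinite, then $\sum(n_i-1)\delta_i=\infty$.
\item[(b)] Let $\Delta$ be a weak $\delta$-sequence which is finite or satisfies
$\delta_i\to\infty$. Then $w_{\bq}$ is a weight function for every key system $\bq$.
\item[(c)] Let $\Delta$ be an infinite weak $\delta$-sequence with
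$\sum(n_i-1)\delta_i=\infty$. Suppose that $k$ has characteristic zero or that
\eqref{growth} holds. Then there is a reduced key system $\bq$, defined over the prime
field, such that $w_{\bq}$ is a weight function and all the spaces $O_\alpha$ have finite
dimension.
\item[(d)] Let $w=w_{\bq}$ be a weight function, and let $P_0,\dots,P_{d-1}$ be as in
Proposition \ref{red}. The polynomials $x^aP_j$ with $a\in\N$ and
$a\delta_0+w(P_j)\le\alpha$ form a basis of $O_\alpha\cap V_d$. This space is $O_\alpha$ if
$\omega_j>\alpha$ for all $j\ge d$.
\end{itemize}
In particular, in characteristic zero a weak $\delta$-sequence comes from a weight function
if and only if it is finite or $\sum(n_i-1)\delta_i=\infty$.
\end{theo}

\begin{proof}[Proof of {\rm(a)}, {\rm(b)} and {\rm(d)}]
(a) Let $w$ be a weight function and $\delta_0=w(x)$. The notation $G_i$, $n_i$, $N_i$,
$\omega_j$ does not require positivity, and we use it from the start.

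\emph{Step 1: the sequence.} Let $i\ge0$. Suppose that we have found monic elements
$\tilde q_h\in k(x)[y]$ of degree $N_{h-1}$ and weight $\delta_h$, for $1\le h\le i$, with
$n_1,\dots,n_i$ finite. The corresponding monomials $Q_j$, $j<N_i$, have incongruent
weights. Hence every nonzero element of $k(x)[y]$ of degree less than $N_i$ has its weight
in $G_i$. By Proposition \ref{red}, the weights on $V_{N_i+1}$ meet $N_i+1$ congruence
classes, while $G_i$ contains only $N_i$. So there is a monic $\tilde q_{i+1}\in k(x)[y]$
of degree $N_i$ whose weight $\delta_{i+1}$ is not in $G_i$. Thus $n_{i+1}\ge2$.

If $i\ge1$, then $r=\tilde q_i^{\,n_i}-\tilde q_{i+1}$ has degree less than $N_i$. Therefore
$w(r)\neq\delta_{i+1}$ and $n_i\delta_i=\max\{w(r),\delta_{i+1}\}$. As
$n_i\delta_i\in G_i$, it follows that $\delta_{i+1}<n_i\delta_i$. We stop, with $g=i+1$, if
$n_{i+1}=\infty$, and we continue otherwise. In either case \eqref{det} holds for every
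$d$, with $w(Q_j)=\omega_j$.

\emph{Step 2: positivity when $g$ is finite.} Since $n_i\delta_i>\delta_{i+1}$, it is enough
to exclude $\delta_g<0$. Assume that $\delta_g<0$ and put $N=N_{g-1}$. We have
\begin{equation}\label{per}
\omega_{mN+j}=\omega_j+m\delta_g\qquad(0\le j<N,\ m\in\N).
\end{equation}
So there is $b\in\N$ with $\omega_j\le b\delta_0$ for all $j\in\N$. As $w(P_j)\ge0$, the
integers in \eqref{det} satisfy $e_j\ge-b$. Their sum is zero, so at least $d/(b+1)$ of them
are nonpositive. For these, $\omega_j=w(x^{-e_j}P_j)\in S$. Letting $d$ grow, we see that
$\omega_j\in S$ for infinitely many $j$, and infinitely many of these $j$ are congruent
modulo $N$. By \eqref{per} they give an infinite decreasing sequence in $S$, contrary to
(W2).

\emph{Step 3: divergence and positivity when $g=\infty$.} Normalize $\delta_0=1$ and put
$\sigma_i=\sum_{l=1}^i(n_l-1)\delta_l$. By \eqref{det} with $d=N_i$, the $w(P_j)$ are $N_i$
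distinct nonnegative elements of $N_i^{-1}\Z$ with mean $\sigma_i/2$. Suppose that, for some
$C>0$, we have $\sigma_i\le C$ for infinitely many $i$. For these $i$, the set $S\cap[0,C]$
contains at least $N_i/2$ points of $N_i^{-1}\Z$.

On the other hand, the closure of $S\cap[0,C]$ in $\mathbb{R}$ is well ordered, hence
countable, and it is compact. It is therefore covered by finitely many intervals of total
length less than $1/4$. These contain at most $N_i/4+O(1)$ points of $N_i^{-1}\Z$, which is
a contradiction. Thus $\sigma_i\to+\infty$. If some $\delta_l$ were negative, all later
terms would be negative too. So every $\delta_l$ is positive.

\emph{Step 4: the key system.} Suppose that $q_1,\dots,q_i$ have been chosen as in a reduced
key system, with $w(q_h)=\delta_h$. Put $r=q_i^{n_i}-\tilde q_{i+1}$, or $r=y-\tilde q_1$ if
$i=0$. Then $\deg r<N_i$, and $w(r)=n_i\delta_i$ if $i\ge1$. As long as $\gamma=w(r)$ exceeds
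$\delta_{i+1}$, use (W1) to subtract from $r$ a multiple of $M_\gamma$ that lowers its
weight. These $\gamma$ are positive elements of the cyclic group $G_i$, so the process
stops, leaving a remainder of weight less than $\delta_{i+1}$.

Let $r_i$ be the sum of the subtracted terms; note that $r_0\in k[x]$. The resulting
$q_{i+1}$ differs from $\tilde q_{i+1}$ by the remainder, so $w(q_{i+1})=\delta_{i+1}$. We
obtain a reduced key system with $w(M_\gamma)=\gamma$ for all $\gamma$. Hence $w=w_{\bq}$.

It remains to prove uniqueness. By \eqref{lead}, $\delta_{i+1}$ is the least weight of a
monic element of $B$ of degree $N_i$, so $w$ determines $\Delta$. Suppose that two reduced
systems giving $w$ first differ at $q_{i+1}$. Then $r_i-r'_i=q'_{i+1}-q_{i+1}$ has weight
both greater than $\delta_{i+1}$ and at most $\delta_{i+1}$, which is absurd.

(b) Only (W2) needs a proof. Let $g$ be finite and $N=N_{g-1}$, and let $f\in T$ have degree
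$D\ge0$. Then $w_{\bq}(f)=a\delta_0/N+m\delta_g$ with $a\in\Z$ and
$0\le m\le\lfloor D/N\rfloor$. By \eqref{lead} and \eqref{per},
$w_{\bq}(f)\ge\omega_D\ge m\delta_g$, and so $a\ge0$. Thus
\begin{equation}\label{quad}
S\subset\N\,\delta_0/N+\N\,\delta_g ,
\end{equation}
and the right-hand side is well ordered by Dickson's lemma. If $\delta_i\to\infty$, then
$\omega_j\to\infty$. By Proposition \ref{count}(a) every $O_\alpha$ has finite dimension,
and this implies (W2).

(d) The $x^aP_j$ form a $k$-basis of $V_d$ with distinct weights. The last assertion follows
from \eqref{lead}.
\end{proof}

\noindent{\it Remark}. If every $q_i$ lies in $T$, then the $x^aQ_j$ with $a\in\N$ form a
basis of $T$. In that case $S$ is generated by $\Delta$ and one can take $P_j=Q_j$. This
recovers the weight functions and the bases of \cite[Theorem 4.9]{GM1}.

\medskip
We turn to (c). If $\tau_i$ does not tend to $0$, then $\delta_i\to\infty$ and the proof of
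(b) applies. So we may work in the setting of Section \ref{trunc}. The space $O_\alpha$ is
the intersection of $T$ with the span of the $M_\gamma$, $\gamma\le\alpha$, and its
formation commutes with extension of scalars. We may therefore assume that $k$ is a prime
field. By Proposition \ref{count}(a), it suffices to find coefficients $c_s$ such that, for
each $C$, the polynomials of weight at most $C$ have bounded degree.

\subsection{Construction in characteristic zero}

We first treat generic coefficients. A polynomial of small weight and large degree would
have more independent derivatives of small weight than Proposition \ref{count} allows.

\begin{prop}\label{generic}
Assume \eqref{div} and $\tau_i\to0$. For each integer $C\ge1$ there is $D_C$, depending only
on $\Delta$ and $C$, with the following property. Let $k_0$ be a field of characteristic
zero containing $c_1,\dots,c_{C-1}$, let $c_C,c_{C+1},\dots$ be indeterminates over $k_0$,
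and let $k=k_0(c_C,c_{C+1},\dots)$. Then no $f\in k[x,y]$ of degree $D\ge D_C$ has
$w(f)\le C$.
\end{prop}

\begin{proof}
Let $D$ be large, and suppose that $f$ has degree $D$ and $w(f)\le C$. Let $u$ be the last
index with $t_u>12C/D$, and put
\[
\theta=t_u,\qquad R=6C/\theta<D/2 .
\]
Both $u$ and $R$ tend to infinity with $D$. We assume that $u>C$, so that
$\partial_s=\partial/\partial c_s$ is defined for all $s\ge u-1$.

\emph{Step 1: a set of indices.} Consider the $s\ge u$ with $t_s>\theta/6$. By
\eqref{steps}, the sum of $N(s)^{-2}$ over them is at least $5\theta/6$. The initial ones
have distinct levels, so they contribute at most
$\frac{\theta}{2}(1+\frac14+\frac1{16}+\cdots)=\frac{2\theta}{3}$. Hence the set $W$ of the
non-initial ones satisfies
\begin{equation}\label{mass}
\sum_{s\in W}N(s)^{-2}\ge\theta/6 .
\end{equation}

Fix $s\in W$ and write $N=N(s)$. Choose an irrational number $t=t'_s$ with
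\[
\max\{t_{s+1},\theta/6\}<t<t_s\qquad\text{and}\qquad\varepsilon:=N(t_s-t)<\frac1{ND}.
\]
By Proposition \ref{wt}(b), $\mu_t(f)>D-R>R$, and $\mu_t(f)$ is a multiple of $N$. So,
setting $J_s=\lceil R/N\rceil$, we have $NJ_s\le\mu_t(f)\le D$. Since $N\le D$ and
$t_{s+1}\le12C/D$, \eqref{steps} gives $Nt_s\le Nt_{s+1}+1/N\le13C$. Therefore $N\le13R$,
and
\begin{equation}\label{NJ}
NJ_s\le14R .
\end{equation}

\emph{Step 2: the derivatives and their weights.} For $s\in W$, $a\ge0$, $b\ge1$ and
$a+b\le J_s$, put
\[
h_{s,a,b}=\partial_{s-1}^{\,b}\partial_s^{\,a}f\in V_{D+1}.
\]
By \eqref{mass}, the number of triples $(s,a,b)$ is
\[
\sum_{s\in W}\binom{J_s+1}{2}\ge\frac{R^2}{2}\cdot\frac{\theta}{6}=\frac{CR}{2}.
\]
As $s$ is not initial, $c_{s-1}$ and $c_s$ have the same level. Proposition \ref{der},
applied at $t_{s+1}$, shows that $\partial_{s-1}$ and $\partial_s$ raise $w_{t_{s+1}}$ by at
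most $2/N$. Using \eqref{NJ} and $N^{-2}\le\theta$, we obtain
\[
w(h_{s,a,b})\le w_{t_{s+1}}(f)+\frac{2J_s}{N}\le13C+28R\theta=181C .
\]

\emph{Step 3: independence.} Let $h$ be a nontrivial linear combination of the
$h_{s,a,b}$. Let $s$ be the least index that occurs in it, and let $N$, $t$, $\varepsilon$
be as in Step 1. Since $\mu_t(f)\ge NJ_s$, the case of equality in Proposition \ref{der}
applies $a+b$ times. It gives
\[
w_t(h_{s,a,b})=w_t(f)+(a+b)\varepsilon+\frac bN,\qquad
\mu_t(h_{s,a,b})=\mu_t(f)-(a+b)N .
\]
These values of $w_t$ are pairwise distinct, because $\varepsilon$ is irrational, and they
exceed $w_t(f)+1/N$.

Now let $s'\in W$ with $s'>s$. Then $h_{s',a,b}$ is obtained from $f$ by applying at most
$D$ derivations, all of index at least $s$. By Proposition \ref{der}, each of them raises
$w_t$ by at most $\varepsilon$. So $w_t(h_{s',a,b})<w_t(f)+1/N$. It follows that
$w_t(h)=w_t(h_{s,a,b})$ for some $a,b$, and in particular $h\ne0$. As $t$ is irrational,
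$\mu_t(h)=\mu_t(h_{s,a,b})$, and hence
\[
\deg h\ge\mu_t(h)\ge\mu_t(f)-NJ_s>D-15R .
\]

Thus the $h_{s,a,b}$ span a space of dimension at least $CR/2$, whose nonzero elements have
weight at most $181C$ and degree in $[D-15R,D]$. Proposition \ref{count} gives
\[
CR/2\le(181C+1)\,\nu_{181C}([D-15R,D])=o(R).
\]
This inequality involves only $\Delta$, $C$ and $D$, and it is false for large $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(c)} for $k=\Q$]
We may assume that $D_1<D_2<\cdots$. For $D_C\le D<D_{C+1}$, let $(E_D)$ be the condition
\[
O_C\cap V_{D+1}=O_C\cap V_D .
\]
By Proposition \ref{wt} with $l=0$ and $t=\tau_1$, the elements of these spaces have degree
at most $C+D\tau_1$ in $x$. So both spaces are solution spaces of finite linear systems,
whose entries are polynomials over $\Z$ in finitely many of the $c_s$. Whether $(E_D)$ holds
depends only on the ranks of these two systems.

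By Proposition \ref{generic}, all the $(E_D)$ hold when all the $c_s$ are indeterminates. We
specialize the $c_s$ one at a time to nonzero rational numbers, keeping every $(E_D)$ true.
When $c_s$ is specialized, the conditions with $D\ge D_{s+1}$ remain true for any value, by
Proposition \ref{generic}. The other conditions are finite in number, and all but finitely
many values of $c_s$ preserve the corresponding ranks. Each $(E_D)$ involves finitely many
coefficients, so it holds for the resulting system over $\Q$. For this system, every
polynomial of degree at least $D_C$ has weight greater than $C$.
\end{proof}

\subsection{Construction in positive characteristic}

The equality in Proposition \ref{der} fails in characteristic $p$, and we use a counting
argument instead.

\begin{proof}[Proof of Theorem \ref{main}{\rm(c)} for $k=\mathbb{F}_p$]
Put $c_s=1$ for initial $s$, and choose the other $c_s$ independently and uniformly in
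$\mathbb{F}_p$. For a fixed nonzero $f\in T$, let $X_s=\mu_{t_s}(f)$. By Proposition
\ref{wt}, $X_s$ is a nonnegative multiple of $N(s)$ that depends only on $c_1,\dots,c_s$. By
convexity, $X_s\le X_{s-1}$.

\emph{Claim. If $s$ is not initial, the sum of $X_s$ over the $p$ values of $c_s$ is at most
$X_{s-1}$.}

Let $l$ be the level of $c_s$ and let $t=t_s$, so that $\tau_{l+1}<t<\tau_l$. By
\eqref{adic}, the graded ring of $w_t$ on $B$ is $\bigoplus_j\Lambda Z^j$. Here $Z$ is the
initial form of $q_{l+1}$, and $\Lambda$ is spanned by the initial forms of the elements of
degree less than $N_l$. If $h$ is a product of two such elements, then $w_{t'}(h)$ is
constant for $t'$ near $t$. So the maximum in \eqref{adic} for $h$ is attained only at
$j=0$. Hence $\Lambda$ is a subring, and the graded ring is the polynomial ring $\Lambda[Z]$
over the domain $\Lambda$.

Let $F(Z)$ be the initial form of $f$. Its order at $Z=0$ is $X_s/N_l$. Moreover,
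$N_l\deg_ZF$ is the right derivative of $w_t(f)$ at $t_s$, which is at most $X_{s-1}$.
Changing $c_s$ leaves $w_t$ unchanged and translates $Z$ by a nonzero element of $\Lambda$.
The claim follows, since $F$ has at most $\deg_ZF$ roots counted with multiplicity.

Now fix an integer $C\ge1$ and a large $D$. Call $f$ \emph{bad} if $\deg f=D$ and
$w(f)\le C$. Put $\theta=4C/D$. Let $u$ and $v$ be the last indices with $t_u>\theta$ and
$t_v>\theta/2$, and condition on $c_1,\dots,c_u$. This determines $w_\theta$, and therefore
the space
\[
U=\{f\in V_{D+1}\mid w_\theta(f)\le5C\}.
\]
By Proposition \ref{count}(a), $\dim U\le(5C+1)\nu_{5C}([0,D])$. By Proposition
\ref{wt}(b), a bad $f$ lies in $U$ and has $0<X_v\le D$. In particular there is no bad $f$
unless $N(v)\le D$, which we now assume.

If $u\le s\le v$ and $c_s$ has level $l$, then $\tau_{l+1}\le t_{s+1}\le\theta$. Hence
$N(s)=\delta_{l+1}/\tau_{l+1}\ge\underline{\delta}(D)/\theta$. By \eqref{steps},
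\[
\theta/2<t_u-t_{v+1}\le(v-u+1)\,\theta^2/\underline{\delta}(D)^2 .
\]
At most $\log_2D$ of these indices are initial. So the number $m$ of non-initial indices in
$(u,v]$ satisfies
\[
m\ge\frac{D\,\underline{\delta}(D)^2}{8C}-1-\log_2D .
\]
By the claim, for each nonzero $f\in U$ the expectation of $X_v$ is at most $Dp^{-m}$. The
probability that a bad $f$ exists is therefore at most $Dp^{\dim U-m}$. By \eqref{growth},
this is at most $D^{-2}$ for large $D$. The Borel--Cantelli lemma shows that almost surely,
for every $C$, the polynomials of weight at most $C$ have bounded degree.
\end{proof}

\section{Evaluation codes given by weak $\delta$-sequences}\label{codes}

\subsection{Finite generation}

Let $k$ be finite, and let $ev:T\to k^n$ be evaluation at $n$ distinct points of $k^2$. Each
weight function of Theorem \ref{main} gives codes $ev(O_\alpha)$, to whose duals the order
bound of \cite{HLP,GP} applies. Part (d) of the theorem provides spanning sets for them.

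The semigroup $S$ need not be generated by $\Delta$. However, for most finite sequences it
is still finitely generated in positive characteristic. Over $\mathbb{C}$ the analogous
statement for divisorial valuations is false \cite{Mon}. The contrast is parallel to Artin's
theorem on contracting curves over finite fields \cite{Art}.

\begin{prop}
Let $k$ have characteristic $p>0$. Let $\Delta$ be a finite weak $\delta$-sequence such that
some multiple of $\delta_g$ exceeds $\delta_0$. Then the semigroup $S$ of $w_{\bq}$ is
finitely generated, for every key system $\bq$.
\end{prop}

\begin{proof}
Put $N=N_{g-1}$, and write $q_g=y^N+r$ with $\deg r<N$. Let $m$ be a power of $p$. Then
$q_g^m=y^{mN}+r^m$ and $\deg r^m\le m(N-1)$. By descending induction on the degree,
$r^m=h+r'$, where $h\in T$ and $r'$ is a combination of monomials $x^aQ_j$ with $a<0$ and
$j\le m(N-1)$. If $m$ is large, \eqref{per} shows that $\omega_j<m\delta_g$ for all these
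$j$. So the polynomial $y^{mN}+h=q_g^m-r'$ has weight $m\delta_g$.

By \eqref{quad}, $S$ is thus a subsemigroup of $\N^2$ that contains $(N,0)$ and $(0,m)$.
Dickson's lemma, applied in each residue class modulo these two vectors, shows that it is
finitely generated.
\end{proof}

\subsection{Examples}

The field $k$ is arbitrary in all three examples.

\begin{example}
Let $\beta=\sqrt{35}$ and $\Delta=\{4,10,3,\beta\}$. Here $n_1=n_2=2$, and $n_2\delta_2=6$
is not in the semigroup generated by $4$ and $10$. Take
\[
q_1=y,\qquad q_2=y^2-x^5,\qquad q_3=q_2^2-x^{-1}y .
\]
By Theorem \ref{main}(b), $w_{\bq}$ is a weight function. A basis of $V_8$ as in Proposition
\ref{red} is
\[
1,\quad q_2,\quad q_2^2,\quad q_2^3,\quad xq_3,\quad xq_2q_3,\quad yq_2^2-x^4,\quad
q_2(yq_2^2-x^4),
\]
with weights $0,3,6,9,4+\beta,7+\beta,10+\beta,13+\beta$. Since $\omega_j\ge2\beta$ for
$j\ge8$, the elements of $S$ below $2\beta$ are $0,3,4,6,7,8,9,4+\beta,10,11$.

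This semigroup is not isomorphic to any of those in \cite{GM1}. Indeed, it generates
$\Z+\Z\beta\cong\Z^2$ and lies in $\N+\N\beta$. It contains $4$ and, by \eqref{det}, all the
sums $\sum_{j<d}\omega_j$. So the closed cone that it spans is the whole quadrant. The last
term of a finite $\delta$-sequence is a primitive vector on an edge of the cone spanned by
its semigroup. But neither $1$ nor $\beta$ belongs to $S$.
\end{example}

\begin{example}
Let $\delta_0=1$ and $\delta_i=1+2^{-i}$ for $i\ge1$. The key system $q_1=y$,
$q_2=y^2-x^3$, $q_{i+1}=q_i^2-xq_{i-1}$ lies in $T$. Its semigroup contains the decreasing
sequence $\{\delta_i\}_{i\ge1}$, so it does not give a weight function. By Theorem
\ref{main}(c), other key systems for the same $\Delta$ do. Thus ``there is a key system''
cannot be replaced by ``for every key system'' in that statement.
\end{example}

\begin{example}
Fix $\kappa>0$. Let $\delta_0=1$, and for $i\ge1$ let $\delta_i$ be the least odd multiple
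of $2^{-i}$ that is at least $i^{-\kappa}$. Then $n_i=2$ and
$\delta_{i+1}<(i+1)^{-\kappa}+2^{-i}\le2\delta_i$, so $\Delta$ is a weak $\delta$-sequence.
If $\kappa>1$, then \eqref{div} fails. If $\kappa\le1$ and $2^{i-1}\le D<2^i$, then
$\underline{\delta}(D)\ge1/i$, while \eqref{chernoff} with $\lambda=12$ gives
$\nu_C([0,D])=O(D/i^3)$. So \eqref{growth} holds. Hence, over every field, $\Delta$ comes
from a weight function if and only if $\kappa\le1$.
\end{example}

\end{document}
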